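\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\Fq}{\mathbf F_q}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Win}{Win}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\title{\large\bf PRISMATIC DIEUDONN\'E THEORY FOR\\ $\pi$-DIVISIBLE $\cO_E$-MODULES}
\author{Claude}
\date{Autonomous unpublished manuscript}

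\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a finite extension of $\Qp$, and let $R$ be a quasisyntomic $\cO_E$-algebra. We show that $\pi$-divisible $\cO_E$-modules over $R$ are anti-equivalent to admissible Dieudonn\'e crystals on the site of $\cO_E$-prisms over $R$. This extends to every $E$ the theorem of Ansch\"utz--Le Bras for $E=\Qp$, with no restriction on $p$, on the ramification of $E$, or on the slopes. The main step compares the prismatic envelopes formed with respect to $E$ and to $\Qp$. These rings are different, but we prove that the divided Frobenius is topologically nilpotent on the cone of the map between them.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E/\Qp$ be a finite extension with uniformizer $\pi$ and residue field $\Fq$, where $q=p^f$, and let $C$ be a completed algebraic closure of $E$. A \emph{$\pi$-divisible $\cO_E$-module} over an $\cO_E$-algebra $R$ is a $p$-divisible group $G$ over $R$ with an action of $\cO_E$ which is strict, meaning that $\cO_E$ acts on $\Lie(G)$ through $\cO_E\to R$. We write $\mathrm{BT}_{\cO_E}(R)$ for the resulting category.

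Since the work of Drinfeld \cite{Dri} and Faltings \cite{Fal}, one expects a Dieudonn\'e theory for these objects in which $(\mathbf Z_p,p)$ is replaced throughout by $(\cO_E,\pi)$. Such a theory is available in several cases. Formal modules are classified by nilpotent $\cO_E$-displays \cite{ACZ}, and there are classifications of Breuil--Kisin type over complete regular local rings and over rings of integers of $p$-adic fields \cite{Che,CLi,Pha}. For $E=\Qp$, the prismatic site of Bhatt--Scholze \cite{BS} gives a classification which needs no choices and no condition on the slopes.

\begin{thm}[{\cite[Theorem 4.74]{ALB}}]\label{thm:ALB}
Over a quasisyntomic ring $R$, the category of $p$-divisible groups is anti-equivalent to the category of admissible prismatic Dieudonn\'e crystals.
\end{thm}

Recall from \cite[\S4]{BMS} that a $p$-complete ring with bounded $p$-power torsion is \emph{quasisyntomic} if its cotangent complex over $\mathbf Z_p$ has $p$-complete Tor-amplitude in $[-1,0]$. Examples include the $p$-complete Noetherian local complete intersections, and the $p$-completely smooth algebras over perfectoid rings.

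Marks \cite{Mar} and Ito \cite{Ito} have introduced $\cO_E$-prisms, which carry a lift $\varphi$ of the $q$-power Frobenius modulo $\pi$. Let $(R)_{\Delta,E}$ be the site of bounded $\cO_E$-prisms over $R$. It contains objects such as $\cO_E[[u]]$ with a Lubin--Tate Frobenius \cite{KR}, which do not arise from ordinary prisms by extension of scalars. It is natural to ask whether Theorem \ref{thm:ALB} holds on this site. When $R$ is the ring of integers of a discretely valued field with perfect residue field, the answer is positive by work of Pham \cite{Pha}, which goes through Galois representations. In this paper we answer the question for every quasisyntomic $R$.

If $R$ is a quasiregular semiperfectoid $\cO_C$-algebra, we will see that $(R)_{\Delta,E}$ has an initial prism $(D_R,(d))$. Every quasisyntomic $\cO_E$-algebra is covered by such a ring.

\begin{defn}\label{def:adm}
A \emph{window} over an $\cO_E$-prism $(\Lambda,(d))$ is a finite projective $\Lambda$-module $M$ with a map $\Phi:\varphi^*M\to M$ which can be written as
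\[
\Phi=\Psi\circ(d\cdot\mathrm{id}_{\varphi^*L}\oplus\mathrm{id}_{\varphi^*T})
\]
for some decomposition $M=L\oplus T$ and some isomorphism $\Psi:\varphi^*M\simeq M$. Windows, with the linear maps commuting with $\Phi$, form a category $\Win(\Lambda)$.

An \emph{admissible Dieudonn\'e crystal} on $(R)_{\Delta,E}$ is a crystal of vector bundles $\cM$ with a map $\Phi:\varphi^*\cM\to\cM$ such that $\cM(D_{R'})$ is a window for some quasisyntomic cover $R\to R'$ by a quasiregular semiperfectoid $\cO_C$-algebra. We denote the resulting category by $\mathrm{DM}^{\mathrm{adm}}_{\cO_E}(R)$.
\end{defn}

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
For every quasisyntomic $\cO_E$-algebra $R$ there is an equivalence
\[
\cM:\mathrm{BT}_{\cO_E}(R)^{\mathrm{op}}\simeq\mathrm{DM}^{\mathrm{adm}}_{\cO_E}(R),
\]
compatible with base change in $R$.
\end{thm}

Call $(\cM,\Phi)$ \emph{minuscule} if, on every prism $(\Lambda,I)$, the cokernel of $\Phi$ is a finite projective $\Lambda/I$-module. We deduce the following in \S\ref{sec:consequences}.

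\begin{cor}\label{cor:intro}
\begin{enumerate}
\item[(1)] Suppose that $R$ has a quasisyntomic cover by a perfectoid $\cO_C$-algebra. Then $\mathrm{BT}_{\cO_E}(R)$ is anti-equivalent to the category of all minuscule crystals on $(R)_{\Delta,E}$.
\item[(2)] Let $\mathrm{LT}$ be a Lubin--Tate module for $E$. There is an isomorphism $T_\pi\mathrm{LT}(R)\simeq D_R^{\varphi=d}$, functorial in the quasiregular semiperfectoid $\cO_C$-algebra $R$.
\end{enumerate}
\end{cor}

Part (1) applies to every $p$-completely smooth algebra over $\cO_K$, where $K/E$ is complete and discretely valued with perfect residue field. Part (2) is the Lubin--Tate form of the identification $\mathbf Z_p(1)\simeq T_p\mathbf G_m$ of \cite{BMS}. For $E=\Qp$, Gardner--Madapusi \cite{GM} have removed the quasisyntomic hypothesis by using $F$-gauges. We do not treat such bases here.

\subsection{Sketch of the proof of Theorem \ref{thm:intro}}

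By descent we may take $R$ to be a quasiregular semiperfectoid $\cO_C$-algebra. Let $\Delta_R$ be its initial ordinary prism, and put $B_R:=\Delta_R\otimes_{W(\Fq)}\cO_E$. Theorem \ref{thm:ALB}, together with linear algebra of the kind used in \cite{Dri,ACZ}, identifies $\mathrm{BT}_{\cO_E}(R)^{\mathrm{op}}$ with $\Win(B_R)$.

The difficulty is that the natural map goes from $D_R$ to $B_R$, and is not an isomorphism in general. Thus even the construction of the functor $\cM$ is a descent problem. We solve it by means of the following result.

\begin{prop}[Proposition \ref{prop:nilpotent}]
Let $Q$ be the cone of $D_R\to B_R$. The divided Frobenius $\varphi/d$ defines an operator on $Q$, and its square is zero on the cohomology of the derived reduction of $Q$ modulo $(\pi,d)$.
\end{prop}

A simplicial resolution and a flat base change reduce the proof to ideals generated by variables $x$ with $\delta(x)=0$. For these, the two envelopes have a common retract, and Frobenius is divisible by $d^2$ on both complements.

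Contraction estimates of this type are used in \cite{Lau,ALB,Ito} to compare windows over a ring and over a quotient. They are used to descend Frobenius-equivariant maps from a larger ring to a smaller one by Cais--Lau \cite{CLa}, by Du--Liu \cite{DL}, and, for $\cO_E$-prisms, by Pham \cite{Pha}. For general $R$ we have no such common retract, which is why we formulate the estimate on the cone.

The paper is organized as follows. Section \ref{sec:prisms} constructs $D_R$ and proves quasisyntomic descent for crystals. The flatness statement on which this rests is proved in Appendix \ref{app}. Section \ref{sec:comparison} compares the two envelopes. Section \ref{sec:main} proves the main theorem and its corollary.

\section{Prismatic envelopes}\label{sec:prisms}

\subsection{Preliminaries on $\cO_E$-prisms}

A $\delta_E$-ring is an $\cO_E$-algebra with an operator $\delta$ satisfying the identities which make $\varphi(x)=x^q+\pi\delta(x)$ an $\cO_E$-algebra map. An $\cO_E$-prism is a $\delta_E$-ring $\Lambda$ with an invertible ideal $I$ such that $\Lambda$ is derived $(\pi,I)$-complete and $\pi\in I+\varphi(I)\Lambda$. It is \emph{bounded} if $\Lambda/I$ has bounded $\pi$-power torsion, and \emph{transversal} if $\Lambda/I$ is $\pi$-torsion free. The objects of $(R)_{\Delta,E}$ are bounded $\cO_E$-prisms with an $\cO_E$-algebra map $R\to\Lambda/I$, and the covers are the $(\pi,I)$-completely faithfully flat maps.

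We use the following standard facts from \cite{Mar,Ito}, which are the analogues of results in \cite[\S\S2--3]{BS}.
\begin{itemize}
\item The free $\delta_E$-ring $\cO_E\{x\}$ is the polynomial ring on the $\delta^n(x)$. The ramified Witt vector functor $W_{\cO_E}$ is right adjoint to the forgetful functor from $\delta_E$-rings to $\cO_E$-algebras.
\item A map of prisms $(\Lambda,I)\to(\Lambda',I')$ satisfies $I'=I\Lambda'$. The ideal $I$ is principal after a cover, and $\delta(d)$ is a unit for any generator $d$.
\item Bounded prisms are classically complete, and finite projective modules over them satisfy descent along covers.
\end{itemize}

In this subsection and the next, fix a transversal $\cO_E$-prism $(A,(d))$, and put $\fa:=(\pi,d)$ and $\bar A:=A/\fa$. Every bounded prism with principal ideal is an algebra over such an $A$, namely the completion of $\cO_E\{d\}[1/\delta(d)]$.

The $\delta_E$-map $A\to W_{\cO_E}(A/d)$ sends $d$ to $V(u)$, and $u$ is a unit because its first coordinate is $\delta(d)$. Taking ghost components gives
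\begin{equation}\label{eq:phid}
\varphi^n(d)\in\pi\cdot(A/d)^\times\quad\text{in $A/d$, for all } n\ge1.
\end{equation}

\begin{lem}\label{lem:denominators}
Let $\Sigma\subseteq A$ be the multiplicative set generated by the $\varphi^n(d)$, $n\ge0$. Let $P\to D$ be a map of $\delta_E$-algebras over $A$. The elements $e\in D$ such that $se$ lies in the image of $P$ for some $s\in\Sigma$ form a $\delta_E$-subalgebra.
\end{lem}

\begin{proof}
They form a subalgebra, and $\delta(se)=\varphi(s)\delta(e)+e^q\delta(s)$.
\end{proof}

\subsection{Envelopes of quasiregular pairs}

A \emph{pair} $(P,J)$ consists of a $\delta_E$-algebra $P$ over $A$ and an ideal $J$ containing $d$. Put $R:=P/J$, and let $\widehat R$ be its $\pi$-adic completion. The pair is \emph{quasiregular} if $d$ is a nonzerodivisor in $P$, the ring $R$ has bounded $\pi$-power torsion, and $L_{R/(P/d)}[-1]$ is $\pi$-completely flat over $R$.

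\begin{prop}\label{prop:envelope}
Let $(P,J)$ be quasiregular. Among the bounded $\cO_E$-prisms $(\Lambda,(d))$ over $P$ with $J\Lambda=d\Lambda$ there is an initial one, $D=D(P,J)$. It has the following properties.
\begin{enumerate}
\item[(1)] $D$ is topologically generated over $P$ by the $\delta^n(j/d)$, for $j\in J$ and $n\ge0$.
\item[(2)] The map $\widehat R\to D/d$ is $\pi$-completely faithfully flat, and is injective with closed image.
\item[(3)] If $D^\circ\subseteq D$ denotes the preimage of $\widehat R$, then $\varphi(D)\subseteq D^\circ$.
\item[(4)] Let $(P_\bullet,J_\bullet)\to(P,J)$ be an augmented simplicial quasiregular pair such that $P_\bullet\to P$ and $P_\bullet/J_\bullet\to R$ are resolutions. Then $|D(P_\bullet,J_\bullet)|\to D$ becomes a quasi-isomorphism after applying $-\Lotimes_A\bar A$.
\end{enumerate}
\end{prop}

For ideals generated by relatively regular sequences, envelopes are constructed in \cite[\S2.6]{Ito}. The general case requires a digression on Witt vectors, so we give the proof in Appendix \ref{app}.

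\begin{rem}\label{rem:basechange}
Let $P\to P'$ be an $\fa$-completely flat $\delta_E$-map. The completed base change $D\,\widehat\otimes^{\mathbf L}_PP'$ is $\fa$-completely flat over $D$, and hence is a bounded prism by Lemma \ref{lem:discrete}. By construction it is initial among the bounded prisms $(\Lambda,(d))$ over $P'$ with $J\Lambda=d\Lambda$.
\end{rem}

\begin{cor}\label{cor:descent}
Let $R\to R'$ be a quasisyntomic cover of quasisyntomic $\cO_E$-algebras. Every object of $(R)_{\Delta,E}$ is covered by an object of $(R')_{\Delta,E}$. Consequently, crystals of vector bundles satisfy quasisyntomic descent in $R$.
\end{cor}

\begin{proof}
We may assume that the object is $(\Lambda,(d))$. The ring $R'':=(\Lambda/d)\widehat\otimes_RR'$ is a quasisyntomic cover of $\Lambda/d$. Choose a surjection $P=\Lambda[x_i]_i\to R''$ with kernel $J$, and put $\delta(x_i)=0$. The transitivity triangle for cotangent complexes shows that $(P,J)$ is quasiregular. By Proposition \ref{prop:envelope}(2), $D(P,J)$ is the required cover.

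Thus the presheaf $(\Lambda,I)\mapsto\Hom_R(R',\Lambda/I)$ covers the final object. Its \v Cech nerve corresponds to the completed \v Cech nerve of $R\to R'$, which gives the second assertion.
\end{proof}

\subsection{The initial prism}

\begin{notation}
From now on, except in the appendix, we use the following choices. Let $A_0:=W(\cO_C^\flat)$, with Frobenius $\sigma$, and let $\xi:=p-[p^\flat]$, so that $A_0/\xi=\cO_C$. Put
\[
A:=A_0\otimes_{W(\Fq)}\cO_E,\qquad\varphi:=\sigma^f\otimes1,\qquad d:=\pi-[\pi^\flat].
\]
Then $(A,(d))$ is a transversal $\cO_E$-prism with $A/d=\cO_C$, and $\xi=cd$ for some $c\in A$. Everything above applies also to $E=\Qp$ and $(A_0,(\xi))$. In that case we write $\sigma$ for the Frobenius and $\Delta(P_0,J_0)$ for the envelope.
\end{notation}

For a perfectoid $\cO_C$-algebra $S$, put $A_S:=W(S^\flat)\otimes_{A_0}A$. This prism is initial in $(S)_{\Delta,E}$, by the argument of \cite[Lemma 4.8]{BS}. Indeed, $A_S$ is $\cO_E$-flat and $A_S/\pi$ is perfect, so $\cO_E$-algebra maps out of $A_S$ lift uniquely along nilpotent thickenings of $\pi$-nilpotent rings. Hence $A_S\to S\to\Lambda/I$ lifts uniquely to $\Lambda$. The same uniqueness, applied to Witt vectors of length two over $\Lambda$, shows that the lift commutes with $\delta$.

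Call an $\cO_E$-algebra \emph{large} if it is quasiregular semiperfectoid and admits an $\cO_E$-algebra map from $\cO_C$. The map $\cO_E\to\cO_C$ is a quasisyntomic cover. Therefore, by \cite[\S4.4]{BMS}, every quasisyntomic $\cO_E$-algebra has a large cover, and all terms of the completed \v Cech nerve of such a cover are large.

A large $R$ is a quotient of some $S=\cO_C\langle X_i^{1/p^\infty}\rangle_i$, and $L_{R/S}[-1]$ is $p$-completely flat by \emph{loc.\ cit.} It follows that
\[
D_R:=D(A_S,\ker(A_S\to R))
\]
is initial in $(R)_{\Delta,E}$. In particular it depends only on the $\cO_E$-algebra $R$, and crystals of vector bundles on $(R)_{\Delta,E}$ are the same as finite projective $D_R$-modules. For $E=\Qp$ we recover the usual initial prism $\Delta_R$.

\section{Comparison of the two envelopes}\label{sec:comparison}

\subsection{A contraction lemma}

\begin{lem}\label{lem:contraction}
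Let $A'$ be a $\delta_E$-algebra over $A$ in which $(d,\pi)$ is a regular sequence, with $\fa$-adic completion $\widehat{A'}$. Let $x=(x_i)_i$ be any family of variables with $\delta(x_i)=0$, and put $D:=D(A'[x],(d,x))$. Let $K$ be the kernel of the retraction $D\to\widehat{A'}$ given by $x_i\mapsto0$. Then
\[
D=\widehat{A'}\oplus K\qquad\text{and}\qquad\varphi(K)\subseteq d^qK.
\]
\end{lem}

\begin{proof}
By Proposition \ref{prop:envelope}(1), $K$ is the closure of the ideal generated by the elements $e=\delta^n(x_i/d)$. By Lemma \ref{lem:denominators}, there is an $s\in\Sigma$ such that $se$ is a polynomial in $x_i$ over $A'$. As $se\in K$, we get $se\in x_iD$. Hence
\[
\varphi(s)\varphi(e)\in x_i^qD\subseteq d^qD.
\]
The ring $D/d$ is $\pi$-torsion free by Proposition \ref{prop:envelope}(2). So \eqref{eq:phid} shows that $\varphi(s)$ is a nonzerodivisor on $D/d$, and therefore on $D/d^q$. Thus $\varphi(e)\in d^qD$.

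The ideal $d^qD$ is closed, because $D/d^q$ is derived $\pi$-complete and $\pi$-torsion free. We conclude that $\varphi(K)\subseteq d^qD\cap K=d^qK$.
\end{proof}

\subsection{The divided Frobenius on the cone}

Let $\Lambda_0$ be an ordinary $\delta$-algebra over $A_0$. Then $\Lambda_0\otimes_{A_0}A=\Lambda_0\otimes_{W(\Fq)}\cO_E$ is functorially a $\delta_E$-ring with $\varphi=\sigma^f\otimes1$. This is clear if $\Lambda_0$ is $p$-torsion free. It passes to quotients because $\sigma^f(x)-x^q\in pI$ for $x$ in a $\delta$-ideal $I$. Since $A/d=A_0/\xi$, we have
\begin{equation}\label{eq:modd}
(\Lambda_0\otimes_{A_0}A)\Lotimes_AA/d\simeq\Lambda_0\Lotimes_{A_0}A_0/\xi.
\end{equation}

Now let $(P_0,J_0)$ be a quasiregular pair over $(A_0,(\xi))$, with quotient $R$. Put $P:=P_0\otimes_{A_0}A$ and $J:=\ker(P\to R)$. By \eqref{eq:modd}, the pair $(P,J)$ is quasiregular, and
\[
B:=\Delta(P_0,J_0)\otimes_{A_0}A
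\]
is a bounded $\cO_E$-prism with $B/d=\Delta(P_0,J_0)/\xi$. So there is a canonical map $D:=D(P,J)\to B$. Let $B^\circ\subseteq B$ be the preimage of $\widehat R\subseteq B/d$. Proposition \ref{prop:envelope}(3) for $\Qp$ gives $\varphi(B)\subseteq B^\circ$.

Consider the complexes $Q:=[D\to B]$ and $Q^\circ:=[D^\circ\to B^\circ]$, placed in degrees $-1$ and $0$. Multiplication by $d$ is a quasi-isomorphism $Q\to Q^\circ$, since it is injective with cokernel $[\widehat R=\widehat R]$. We define $\theta$ to be the composite
\begin{equation}\label{eq:theta}
Q\xrightarrow{\ \varphi\ }Q^\circ\xleftarrow[\ \simeq\ ]{d}Q.
\end{equation}
Since $\varphi(\fa)\subseteq\fa$, it induces an operator on $H^*(Q\Lotimes_A\bar A)$. This operator is $\varphi$-semilinear over $D$ and functorial in $(P_0,J_0)$.

\begin{prop}\label{prop:nilpotent}
We have $\theta^2=0$ on $H^*(Q\Lotimes_A\bar A)$.
\end{prop}

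\begin{proof}
\emph{Step 1.} Suppose that $(P_0,J_0)=(A_0'[x],(\xi,x))$, where $A_0'$ is a free $\delta$-algebra over $A_0$ and $\delta(x_i)=0$. We claim that $\theta=0$ on $H^*(Q\Lotimes_A\bar A)$.

Put $A':=A_0'\otimes_{A_0}A$. Lemma \ref{lem:contraction}, applied for $E$ and for $\Qp$, gives compatible decompositions
\[
D=\widehat{A'}\oplus K_D,\qquad B=\widehat{A'}\oplus K_B,
\]
with $\varphi(K_D)\subseteq d^qK_D$ and $\varphi(K_B)\subseteq\xi^pK_B\subseteq d^pK_B$. The inclusion $[K_D\to K_B]\to Q$ is a quasi-isomorphism. On its source, $\varphi/d^2$ is a well-defined semilinear map of complexes, and $\theta=d\cdot(\varphi/d^2)$. As $d$ kills $\bar A$, the claim follows.

\emph{Step 2.} Suppose that $(P_0,J_0)=(A_0\{X,Y\},(\xi,Y))$ for sets of variables $X$ and $Y$. We claim that again $\theta=0$. Introduce variables $x_y$ and $Z_y$ for $y\in Y$, with $\delta(x_y)=0$, and consider the $\delta$-map
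\[
P_0\longrightarrow P_0':=A_0\{X,Z\}[x],\qquad y\longmapsto x_y+\xi Z_y.
\]
Then $J_0P_0'=(\xi,x)$, so the pair $(P_0',J_0P_0')$ is as in Step 1. Let $Q'$ be its complex.

The ring $P_0[x]$ is the free $\delta$-algebra over $A_0[x]$ on $X$ and the elements $y-x_y$. Lemma \ref{lem:free}(1), applied over the completion of $A_0[x]$, therefore shows that $P_0'/(p,\xi)$ is faithfully flat over
\[
P_0[x]/(p,\xi,(y-x_y)_y)=P_0/(p,\xi).
\]
By Remark \ref{rem:basechange}, $Q'\Lotimes_A\bar A$ is the base change of $Q\Lotimes_A\bar A$ along this faithfully flat map. Hence the map $H^*(Q\Lotimes_A\bar A)\to H^*(Q'\Lotimes_A\bar A)$ is injective. It commutes with $\theta$, so the claim follows from Step 1.

Note also that $D$ and $B$ are transversal in this case, so $H^*(Q\Lotimes_A\bar A)$ is concentrated in degrees $-1$ and $0$.

\emph{Step 3.} The pairs in Step 2 are the free objects for the forgetful functor which sends $(P_0,J_0)$ to its two underlying sets. A general pair therefore has a canonical simplicial resolution by them. Let $Q_\bullet$ be the resulting simplicial complex. Proposition \ref{prop:envelope}(4), for $E$ and for $\Qp$, gives
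\[
Q\Lotimes_A\bar A\simeq|Q_\bullet|\Lotimes_A\bar A,
\]
compatibly with the diagram \eqref{eq:theta}. By Step 2, the first page of the associated spectral sequence has two rows, and $\theta$ acts on it by zero. So each cohomology group of $Q\Lotimes_A\bar A$ has a $\theta$-stable filtration with at most two nonzero graded pieces, both killed by $\theta$.
\end{proof}

\section{Dieudonn\'e crystals and $\pi$-divisible $\cO_E$-modules}\label{sec:main}

\subsection{Formulation of the main theorem}

For a large ring $R$, put $B_R:=\Delta_R\otimes_{W(\Fq)}\cO_E$. Its distinguished ideal is the kernel of the map to $\Delta_R/\xi$ defined by $\cO_E\to R\to\Delta_R/\xi$. Thus $B_R$ is an object of $(R)_{\Delta,E}$ which, like the map $D_R\to B_R$, is functorial in the $\cO_E$-algebra $R$. We choose a map $\cO_C\to R$ only in order to name generators of the ideals.

\begin{thm}\label{thm:main}
There are equivalences $\cM:\mathrm{BT}_{\cO_E}(R)^{\mathrm{op}}\simeq\mathrm{DM}^{\mathrm{adm}}_{\cO_E}(R)$ for all quasisyntomic $\cO_E$-algebras $R$, compatible with base change. If $R$ is large, evaluation at $D_R$ identifies the target with $\Win(D_R)$.
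\end{thm}

Until the proof of the theorem, $R$ is large. Let $\Lambda$ be $D_R$ or $B_R$; for $E=\Qp$ both are $\Delta_R$. The composite of $\varphi$ with $\Lambda\to\Lambda/d$ lands in the subring $R$, and so defines a map
\[
\rho:\Lambda\longrightarrow R,\qquad\text{with kernel }\cN_\Lambda=\varphi^{-1}(d\Lambda).
\]
It is surjective, because $\varphi$ is bijective on $A_S$. For $n\in\cN_\Lambda$ we have $n^q\in\fa\Lambda$, so $(\Lambda,\cN_\Lambda)$ is a henselian pair.

For a finite projective $\Lambda$-module $M$ with a map $\Phi:\varphi^*M\to M$, put $M_R:=M\otimes_{\Lambda,\rho}R$ and
\[
\Fil(M):=\ker(\varphi^*M/d\to M/d)\ \subseteq\ \varphi^*M/d=M_R\otimes_R\Lambda/d.
\]

\begin{lem}\label{lem:criterion}
$(M,\Phi)$ is a window if and only if $\Phi$ is injective, its cokernel is killed by $d$, and $\Fil(M)$ is the base change of a direct summand of $M_R$.
\end{lem}

\begin{proof}
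For a window, the summand is $L\otimes_\rho R$. Conversely, use the henselian property to lift the summand and a complement to a decomposition $M=L\oplus T$. Then $\Phi(\varphi^*L)\subseteq dM$, so $\Phi=\Psi\circ(d\oplus1)$ for a unique map $\Psi$, which is injective. For $m\in M$, write $dm=\Phi(y)$. The class of $y$ lies in $\Fil(M)$, so $y=l+dt$ with $l\in\varphi^*L$ and $t\in\varphi^*T$. Then $m=\Psi(l+t)$, so $\Psi$ is surjective.
\end{proof}

\subsection{Windows over $B_R$}

We use Theorem \ref{thm:ALB} in the following form; see \cite[Theorem 4.74, \S4.1 and \S4.6]{ALB}. There is an anti-equivalence $G\mapsto M(G)$, compatible with base change, from $p$-divisible groups over $R$ to $\Win(\Delta_R)$. Moreover, functorially in $G$,
\begin{equation}\label{eq:Lie}
\coker(\sigma^*M(G)\to M(G))\simeq\Lie(G)^\vee\otimes_R\Delta_R/\xi,
\end{equation}
up to a twist by an invertible module which does not depend on $G$.\footnote{The image of the semilinear Frobenius $M(G)\to M(G)/\xi$ is $\Lie(G^\vee)$, and $M(G^\vee)$ is a twist of the dual of $M(G)$. Combining these two statements gives \eqref{eq:Lie}.}

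\begin{prop}\label{prop:B}
There is an equivalence $\mathrm{BT}_{\cO_E}(R)^{\mathrm{op}}\simeq\Win(B_R)$, functorial in the large ring $R$.
\end{prop}

\begin{proof}
Write $\Delta=\Delta_R$ and $B=B_R$. Let $\mathcal C$ be the category of finite projective $\Delta$-modules $M$ with an injective map $\sigma^*M\to M$ and a commuting action of $\cO_E$, such that the cokernel is killed by $\xi$ and $\cO_E$ acts on it through $\cO_E\to\Delta/\xi$. By \eqref{eq:Lie} and the injectivity of $R\to\Delta/\xi$, the category $\mathrm{BT}_{\cO_E}(R)^{\mathrm{op}}$ is equivalent to the full subcategory of $\mathcal C$ whose objects are windows over $\Delta$.

For $M\in\mathcal C$, write $M=\bigoplus_{i\in\mathbf Z/f}M_i$, where $W(\Fq)$ acts on $M_i$ through $\sigma^i$. Frobenius maps $\sigma^*M_{i-1}$ to $M_i$. For $i\ne0$, the cokernel of this map is killed by $\sigma^i(a)-a$ for every $a\in W(\Fq)$, and hence vanishes. The $f$-fold iterate of Frobenius is therefore an injective $B$-linear map $\Phi:\varphi^*M_0\to M_0$ whose cokernel is killed by $d$. In this way $\mathcal C$ is equivalent to the category of such $(M_0,\Phi)$ with $M_0$ finite projective over $\Delta$. The inverse is given by $M=\bigoplus_{0\le i<f}(\sigma^i)^*M_0$.

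Any such $M_0$ is projective over $B$. Indeed, let $\mathfrak m$ be a maximal ideal of $\Delta$. It contains $\cN_\Delta$, so it is the kernel of $\Delta\to W(k)\to k$ for a residue field $k$ of $R$, necessarily perfect. The module $M_0\otimes_\Delta W(k)$ is torsion free over the discrete valuation ring $W(k)\otimes_{W(\Fq)}\cO_E$, hence free. Lifting a basis modulo $\mathfrak m$ gives a $B_{\mathfrak m}$-linear map $B_{\mathfrak m}^r\to(M_0)_{\mathfrak m}$. Both sides are finite free over $\Delta_{\mathfrak m}$ and the map is bijective modulo $\mathfrak m$, so it is bijective.

It remains to show that $M$ is a window over $\Delta$ if and only if $M_0$ is a window over $B$. We use Lemma \ref{lem:criterion}. The module $\Fil(M)$ is the kernel of $\varphi^*M_0/\xi\to M_0/\xi$. Recall that $\xi=cd$. Since $\Phi$ is injective and its image contains $dM_0$, we have $\Phi^{-1}(\xi M_0)=c\,\Phi^{-1}(dM_0)$. Thus the map
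\begin{equation}\label{eq:c}
\varphi^*M_0/d\xrightarrow{\ c\ }\varphi^*M_0/\xi\subseteq\sigma^*M/\xi
\end{equation}
carries $\Fil(M_0)$ onto $\Fil(M)$.

We claim that \eqref{eq:c} is the base change of a split injection $(M_0)_R\to M_R$. Put $U:=M_{f-1}\otimes_{\Delta,\rho}R$. This is a direct summand of $M_R$, it is projective over $R\otimes_{W(\Fq)}\cO_E$, and $U/dU=(M_0)_R$. So it suffices to see that $c:A/d\to A/\xi$ is a split injection of $\cO_C$-modules. We have $A/\xi=\cO_C[t]/(h)$, where $h$ is the minimal polynomial of $\pi$ over $W(\Fq)$, and $d$ maps to $t-\pi$. The image of $c$ is the annihilator of $t-\pi$. It is generated by the monic polynomial $h/(t-\pi)$, which proves the claim.

Since $R\to\Delta/\xi$ is injective, a direct summand of $M_R$ lies in $(M_0)_R$ as soon as it does so after base change to $\Delta/\xi$. Hence $\Fil(M)$ comes from a direct summand of $M_R$ if and only if $\Fil(M_0)$ comes from one of $(M_0)_R$.
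\end{proof}

\subsection{Full faithfulness}

\begin{prop}\label{prop:ff}
The base change functor $\Win(D_R)\to\Win(B_R)$ is fully faithful.
\end{prop}

\begin{proof}
Write $D=D_R$ and $B=B_R$. Let $M=L\oplus T$ and $M'=L'\oplus T'$ be windows over $D$. Put $H:=\Hom_D(M,M')$, and define a semilinear map
\[
\varphi_H:H\to H[1/d],\qquad\varphi_H(g):=\Phi'\circ\varphi^*g\circ\Phi^{-1}.
\]
Morphisms of windows are the fixed points of $\varphi_H$. Decompose $H=H_1\oplus H_2$, where $H_1=\Hom(L,T')$ and $H_2$ is the sum of the other three blocks. Then $d\varphi_H(H_1)\subseteq H$ and $\varphi_H(H_2)\subseteq H$.

Let $\Lambda$ be $D$ or $B$, and let $g\in H\otimes_D\Lambda$. The element $\varphi_H(g)$ lies in $H\otimes_D\Lambda$ exactly when the Frobenius pullback of the $H_1$-component of $g$ vanishes modulo $d$. Equivalently, $g$ lies in
\[
H^+(\Lambda):=(H_1\otimes_D\cN_\Lambda)\oplus(H_2\otimes_D\Lambda).
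\]
So the morphisms of windows over $\Lambda$ form the kernel of
\begin{equation}\label{eq:complex}
\iota-\varphi_H:H^+(\Lambda)\longrightarrow H\otimes_D\Lambda,
\end{equation}
where $\iota$ is the inclusion. We show that the complexes \eqref{eq:complex} for $D$ and for $B$ are quasi-isomorphic. Putting $Q^+:=[H^+(D)\to H^+(B)]$, this amounts to showing that
\[
\iota-\varphi_H:Q^+\longrightarrow H\otimes_DQ
\]
is a quasi-isomorphism.

The map $\iota$ is a quasi-isomorphism, because $D/\cN_D=R=B/\cN_B$. By \eqref{eq:theta}, the operator induced by $\iota^{-1}\varphi_H$ on $H\otimes_DH^*(Q\Lotimes_A\bar A)$ is $(d\varphi_H)\otimes\theta$. Now apply $-\Lotimes_A\fa^n/\fa^{n+1}$. As $\fa^n/\fa^{n+1}$ is free over $\bar A$, the operator induced by $\iota^{-1}\varphi_H$ on cohomology is
\[
(d\varphi_H)\otimes\theta\otimes\varphi.
\]
Its square is zero by Proposition \ref{prop:nilpotent}. Therefore $\iota-\varphi_H$ is a quasi-isomorphism after $-\Lotimes_A\fa^n/\fa^{n+1}$, and so after $-\Lotimes_AA/\fa^n$, for every $n$. Both complexes are derived $\fa$-complete, and we conclude by passing to the limit.
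\end{proof}

\subsection{Essential surjectivity}

\begin{prop}\label{prop:es}
Let $M\in\Win(B_R)$. There is a quasisyntomic cover $R\to R'$, with $R'$ large, such that $M\otimes_{B_R}B_{R'}$ comes from $\Win(D_{R'})$.
\end{prop}

\begin{proof}
The ideal $\cN_{B_R}$ lies in the Jacobson radical. After a Zariski cover of $R$ we may therefore assume that $L$ and $T$ are free. Then $\Phi$ is given by a matrix $\Psi\mu$, with $\Psi\in\mathrm{GL}_h(B_R)$ and $\mu=\mathrm{diag}(d,\dots,d,1,\dots,1)$.

Choose a surjection $S\to R$ from a $p$-torsion free perfectoid $\cO_C$-algebra, and let $J_0:=\ker(W(S^\flat)\to R)$. By Andr\'e's lemma \cite[Theorem 7.14]{BS}, there is a $p$-completely faithfully flat map of perfectoid rings $S\to S'$ such that every element of $S'$ has a compatible system of $p$-power roots. So for each $j\in J_0$ we can choose $s_j\in S'^\flat$ with $j\equiv[s_j]\bmod\xi$. Put $R':=R\,\widehat\otimes_SS'$. This is a large quasisyntomic cover of $R$.

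By Remark \ref{rem:basechange} and Proposition \ref{prop:envelope}(1), the ring $\Delta_{R'}$ is topologically generated as a $\delta$-algebra over $W(S'^\flat)$ by the $[s_j]/\xi$. Hence $x_j\mapsto[s_j]$ defines a surjection
\[
\Delta\bigl(W(S'^\flat)[x],(\xi,x)\bigr)\longrightarrow\Delta_{R'}.
\]
Apply Lemma \ref{lem:contraction} for $\Qp$ to the source, take images, and tensor with $\cO_E$. We obtain an ideal $K$ of $B:=B_{R'}$ such that
\[
B=A_{S'}+K,\qquad\varphi(K)\subseteq d^2K.
\]

Choose $\Psi_0\in\mathrm M_h(A_{S'})$ with $\Psi\equiv\Psi_0\bmod K$. Since $K\subseteq\cN_B$, the matrix $\rho(\Psi_0)$ is invertible over $R'$. So $\Psi_0$ is invertible over $D_{R'}$, and $\Psi_0\mu$ defines a window over $D_{R'}$. It remains to find $g\in\mathrm{GL}_h(B)$ with $g\Psi\mu=\Psi_0\mu\varphi(g)$. Such a $g$ is a fixed point of the semilinear operator
\[
\tau(g):=\Psi_0\,\mu\,\varphi(g)\,\mu^{-1}\Psi^{-1}.
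\]

We have $\tau(\mathrm M_h(K))\subseteq d\,\mathrm M_h(K)$, and $\tau(1)-1=\Psi_0\Psi^{-1}-1\in\mathrm M_h(K)$. By induction,
\[
\tau^{m+1}(1)-\tau^m(1)\in d\,\varphi(d)\cdots\varphi^{m-1}(d)\,\mathrm M_h(K)\subseteq\fa^m\,\mathrm M_h(B).
\]
Thus the $\tau^m(1)$ converge to a matrix $g$ satisfying $g\Psi\mu=\Psi_0\mu\varphi(g)$. It is invertible, being congruent to $\Psi_0\Psi^{-1}$ modulo $\fa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on the basis of large rings for the quasisyntomic topology, and consider the functor $\mathcal W:R\mapsto\Win(D_R)$.

By Corollary \ref{cor:descent}, crystals of vector bundles equipped with a map $\Phi$ form a stack. It contains $\mathcal W$ as a full subfunctor, and $\mathrm{DM}^{\mathrm{adm}}_{\cO_E}$ consists of the objects which lie in $\mathcal W$ locally. So $\mathrm{DM}^{\mathrm{adm}}_{\cO_E}$ is the stackification of $\mathcal W$.

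On the other hand, $\mathrm{BT}_{\cO_E}$ is a stack, since $p$-divisible groups satisfy $p$-completely faithfully flat descent \cite[Appendix A]{ALB} and strictness is a local condition. Propositions \ref{prop:B}, \ref{prop:ff} and \ref{prop:es} give a morphism $\mathcal W\to\mathrm{BT}_{\cO_E}^{\mathrm{op}}$ which is fully faithful and locally essentially surjective. So $\mathrm{BT}_{\cO_E}^{\mathrm{op}}$ is also the stackification of $\mathcal W$. This proves the first assertion.

For the second, let $R$ be large, and let $(M,\Phi)$ over $D_R$ become a window $M'$ over $D_{R'}$ for a large cover $R'$. By Corollary \ref{cor:descent}, some cover of $D_R$ factors through $D_{R'}$. Hence $D_R\to D_{R'}$ is injective, also modulo $d$. In particular $\Phi$ is injective. The map $d\Phi^{-1}$ is defined on $M'$ and descends by uniqueness, so $d$ kills $\coker\Phi$.

The summand of $M'_{R'}$ given by Lemma \ref{lem:criterion} is also unique, so it descends to a summand $\bar L\subseteq M_R$. By injectivity modulo $d$, the map $\varphi^*M/d\to M/d$ kills $\bar L\otimes_RD_R/d$ and is injective on the quotient. Thus $M$ is a window by Lemma \ref{lem:criterion}.
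\end{proof}

\subsection{Relation with minuscule crystals and Lubin--Tate modules}\label{sec:consequences}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
(1) We first check that every admissible crystal is minuscule. As above, $d\Phi^{-1}$ exists locally and descends, so on any prism $(\Lambda,I)$ the cokernel of $\Phi$ is a finitely presented $\Lambda/I$-module. It becomes projective after a cover $\Lambda\to\Lambda'$. The map $\Lambda/I\to\Lambda'/I\Lambda'$ is injective and is faithfully flat modulo $\pi$, so the Fitting ideals show that the cokernel is already projective.

Conversely, let $\cM$ be minuscule, and let $R\to S$ be a cover as in the statement. Here $D_S=A_S$ and $D_S/d=S$. Put $M:=\cM(A_S)$. The modules $\varphi^*M$ and $M$ have the same rank, and $\det\Phi$ locally divides a power of $d$, so $\Phi$ is injective. Since $\coker\Phi$ is projective over $S$, the module $\Fil(M)$ is a direct summand of $M_S$. So $M$ is a window by Lemma \ref{lem:criterion}.

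(2) By construction, $\cM(E/\cO_E)$ and $\cM(\mathrm{LT})$ over $\cO_C$ are windows of rank one over $A$, with $L=0$ and $T=0$ respectively. As $C^\flat$ is algebraically closed, every unit of $A$ has the form $\varphi(a)/a$ with $a\in A^\times$. So these windows are isomorphic to $(A,\varphi)$ and $(A,d\varphi)$. Theorem \ref{thm:main} now gives
\[
T_\pi\mathrm{LT}(R)=\Hom_{\cO_E}(E/\cO_E,\mathrm{LT}_R)\simeq\{x\in D_R:\varphi(x)=dx\}.\qedhere
\]
\end{proof}

\begin{rem}
For $R=\cO_K$, minuscule crystals are equivalent to minuscule Breuil--Kisin modules by \cite[Proposition 7.1.1]{Ito}. In this case Corollary \ref{cor:intro}(1) recovers the classification of \cite{Pha}, without passing through Galois representations.
\end{rem}

\appendix
\section{Flatness of prismatic envelopes}\label{app}

Here we prove Proposition \ref{prop:envelope}, over an arbitrary transversal $\cO_E$-prism $(A,(d))$. For $E=\Qp$, envelopes of animated $\delta$-pairs are due to Mao \cite{Mao}, and the torsor used below is a form of the Hodge--Tate gerbe of Bhatt--Lurie \cite{BL}. We adapt both to $\cO_E$.

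We write $\mathbb W:=W_{\cO_E}$. Recall that $FV=\pi$ and $V(a)b=V(aF(b))$. Over an $\Fq$-algebra, $F$ raises each coordinate to the $q$-th power.

\begin{lem}\label{lem:discrete}
Let $D$ be a connective, derived $\fa$-complete complex of $A$-modules. Suppose that $D\Lotimes_AA/d$ is $\pi$-completely flat over a ring with bounded $\pi$-power torsion. Then $D$ is discrete, $d$-torsion free and classically complete, and $D/d$ has bounded $\pi$-power torsion.
\end{lem}

\begin{proof}
By \cite[Lemma 4.7]{BMS}, the complex $D\Lotimes_AA/d$ is discrete with bounded $\pi$-power torsion. The same then holds modulo $d^n$ for every $n$, and we pass to the limit.
\end{proof}

\subsection{Free pairs}

A \emph{free pair} is one of the form $(P,J)=(A\{X,Y\},(d,Y))$. Its envelope is
\[
\Env(P,J):=A\{X,Z\},\qquad y\longmapsto dZ_y.
\]
This is the initial $d$-torsion free $\delta_E$-algebra over $P$ in which $J$ generates $(d)$, so it is functorial in the pair. Put $R:=P/J$, $\bar R:=R/\pi$ and $N:=(J/dP)\otimes_P\bar R$. Thus $N$ is the free $\bar R$-module on $Y$.

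Let $\Lambda$ be an $\Fq$-algebra. The kernel $\mathbb W[F](\Lambda)$ of $F$ is killed by $V\mathbb W(\Lambda)$, and so is a $\Lambda$-module. Let $\Gamma(\bar R,N)$ be the coordinate ring of the $\bar R$-group scheme
\[
\Lambda\longmapsto\Hom_{\bar R}(N,\mathbb W[F](\Lambda)),
\]
graded by the scalar action of $\mathbf G_m$. Explicitly, it is $\bar R[z_{y,i}]/(z_{y,i}^q)$ with $\deg z_{y,i}=q^i$. So its graded pieces $\Gamma^n$ are free and commute with base change, and $\Gamma^0=\bar R$.

\begin{lem}\label{lem:free}
Let $(P,J)$ be a free pair, and put $\mathcal E:=\Env(P,J)$.
\begin{enumerate}
\item[(1)] $\mathcal E/\fa$ is faithfully flat over $\bar R$.
\item[(2)] $\mathcal E/\fa$ has a functorial exhaustive increasing filtration by $\bar R$-modules, with graded pieces $\Gamma^n(\bar R,N)$ for $n\ge0$.
\item[(3)] The image of $\varphi(\mathcal E)$ in $\mathcal E/d$ lies in the image of $R$.
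\end{enumerate}
\end{lem}

\begin{proof}
Let $w:P\to\mathbb W(R)$ be the $\delta_E$-map adjoint to $P\to R$. Write $w(d)=V(u)$, where $u$ is a unit, and $w(y)=V(b_y)$.

For an $\bar R$-algebra $\Lambda$, the $\bar R$-algebra maps $\mathcal E/\fa\to\Lambda$ correspond by adjunction to families $z_y\in\mathbb W(\Lambda)$ with $V(u)z_y=V(b_y)$. This condition says that $F(z_y)=u^{-1}b_y$. Hence
\[
\mathcal E/\fa=\bar R[z_{y,i}]/(z_{y,i}^q-c_{y,i})
\]
for certain $c_{y,i}\in\bar R$, which proves (1).

In intrinsic terms, a point is a $P$-linear map $z:J\to\mathbb W(\Lambda)$ with $z(d)=1$; the value $z(j)$ is the image of $j/d$. The differences of such maps are the linear maps $N\to\mathbb W[F](\Lambda)$. So $\Spec(\mathcal E/\fa)$ is functorially a torsor under $\Spec\Gamma(\bar R,N)$.

Let $\Fil_n$ be the set of functions whose coaction lies in $(\mathcal E/\fa)\otimes\Gamma^{\le n}$. The degree $n$ component of the coaction identifies $\Fil_n/\Fil_{n-1}$ with $1\otimes\Gamma^n$. This is clear for the trivial torsor, and follows in general by faithfully flat descent. This proves (2).

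For (3), observe that $Fw(d)=\pi u$ and $Fw(y)=\pi b_y$. So the $\delta_E$-map $F\circ w$ extends to $\mathcal E$, by $Z_y\mapsto u^{-1}b_y$. Its first coordinate is a ring map $\rho:\mathcal E\to R$ with $\rho(a)=\varphi(a)\bmod J$ for $a\in P$. Thus the two maps $\mathcal E\to\mathcal E/d$ induced by $\rho$ and by $\varphi$ agree on $P$. They send $\Sigma$ to nonzerodivisors by \eqref{eq:phid}, so they are equal by Lemma \ref{lem:denominators}.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Proposition \ref{prop:envelope}]
Extend $\Env$ from finitely generated free pairs to a functor $L\!\Env$ on animated pairs which preserves sifted colimits. Concretely, $L\!\Env(P,J)$ is obtained by applying $\Env$ to a simplicial resolution of $(P,J)$ by free pairs.

Let $\bar R$ now denote the derived reduction of $R$ modulo $\pi$, and put $N:=L_{R/(P/d)}[-1]\Lotimes_R\bar R$. By Lemma \ref{lem:free}(2), the $\bar R$-algebra $L\!\Env(P,J)\Lotimes_A\bar A$ has an exhaustive increasing filtration whose graded pieces are the derived functors $L\Gamma^n(\bar R,N)$. By quasiregularity, $N$ is flat, and so it is a filtered colimit of finite free modules \cite[Theorem 7.2.2.15]{Lur}. Hence all the graded pieces are flat. It follows that the map
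\begin{equation}\label{eq:flat}
\bar R\longrightarrow L\!\Env(P,J)\Lotimes_A\bar A
\end{equation}
has flat cofibre. In particular it is faithfully flat.

Let $D$ be the derived $\fa$-completion of $L\!\Env(P,J)$. By Lemma \ref{lem:discrete}, it is the classical completion of the $\delta_E$-ring $\pi_0L\!\Env(P,J)$, and it is a bounded prism. The universal property, together with (1), follows from the corresponding property of $\Env$.

By \eqref{eq:flat}, the cofibre of $\widehat R\to D/d$ is $\pi$-completely flat. It is therefore discrete and $\pi$-adically separated, by \cite[Lemma 4.7]{BMS}. This gives (2). Since $\widehat R$ is closed in $D/d$, part (3) follows from Lemma \ref{lem:free}(3) by continuity. Finally, (4) holds because $L\!\Env$ commutes with geometric realizations, and completion does not affect $-\Lotimes_A\bar A$.
\end{proof}

\end{document}
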